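\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{Small designs on the three-sphere and the rotation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $S^3$ contains spherical $t$-designs with $(1/8+o(1))t^3$
points. This is the bound that would follow from the conjecture of Hardin and
Sloane on designs in $S^2$. The best constant previously proved was
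$0.1837\ldots$, and $0.1541\ldots$ had been announced. Our designs are
antipodal, and so they also give $t$-designs in $\SO(3)$, or exact unitary
$t$-designs for one qubit, with $(1/2+o(1))t^3$ elements. They come from
cubature formulas on $S^2$ that have the $(1/2+o(1))t^2$ nodes predicted by
Hardin and Sloane and whose weights are nearly equal fractions with a
prescribed denominator. The main tool is a perturbation theorem that turns a
nonsingular approximate formula into an exact one. We apply it twice, first
with the weights free and then with the weights fixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spherical designs were introduced by Delsarte, Goethals, and Seidel
\cite{DGS}, and they are now used in combinatorics, numerical analysis, and
quantum information theory. A finite subset of $S^d$ is a \emph{$t$-design} if
every polynomial of degree at most $t$ has the same average over the subset as
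over the sphere. The main problem is to determine how few points suffice.
Bondarenko, Radchenko, and Viazovska \cite{BRV} proved that the answer has
order $t^d$ for fixed $d$, but the leading constant is not known for any
$d\ge2$.

Comparing the number of equations with the number of unknowns suggests
$t^2/2$ points on $S^2$ and $t^3/9$ points on $S^3$, and computations support
both values \cite{HS,W}. Hardin and Sloane \cite{HS} conjectured that
$(1/2+o(1))t^2$ points do suffice on $S^2$. By way of the Hopf map, their
conjecture would produce designs with $(1/8+o(1))t^3$ points on $S^3$. In this
paper we prove that consequence unconditionally. We call a finite subset of
$\SO(3)$ a $t$-design if it correctly averages all polynomials of degree at
most $t$ in the matrix entries; this is the same as a unitary $t$-design for
one qubit.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. For all sufficiently large $t$, there exist
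\begin{enumerate}
\item an $N$-point $t$-design in $\SO(3)$ for every
$N\ge(1/2+\varepsilon)t^3$, and
\item an $N$-point $t$-design in $S^3$ for every even
$N\ge(1/8+\varepsilon)t^3$.
\end{enumerate}
\end{theorem}

We deduce it from the following result, which says that the count of Hardin
and Sloane is attained once the points may carry nearly equal multiplicities.

\begin{theorem}\label{thm:sphere}
For every $\varepsilon>0$ there is a $K$ with the following property. For all
integers $t\ge K$ and $N\ge Kt^2$, there are a finite set $X\subset S^2$ and
positive integers $n_x$ such that
\[
(1-\varepsilon)\frac{2N}{t^2}\le n_x\le(1+\varepsilon)\frac{2N}{t^2}
\]
for all $x\in X$, and $N^{-1}\sum_{x\in X}n_xP(x)$ is the average of $P$ over
$S^2$ for every polynomial $P$ of degree at most $t$.
\end{theorem}

We do not prove the Hardin--Sloane conjecture itself, in which the
multiplicities must be equal, nor do we reach the constant $1/9$ on $S^3$. Our
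proofs use compactness, and they give no numerical value for $K$.

The proof starts from an approximate cubature formula and corrects it, which
is possible when the linearized equations are uniformly surjective. There are
three difficulties.
\begin{enumerate}
\item Nodes arranged along circles of latitude incur an error at the poles
that does not tend to zero. We replace the polar caps by pieces of the
hexagonal lattice, and we reach them by sliding rows of nodes in two directions
at once (Proposition~\ref{prop:cross}).
\item Prescribing the denominator $N$ requires solving the equations with the
weights held fixed. There are then barely more unknowns than equations, and
the lattice is a highly singular solution. We find nonsingular solutions near
it by a specialization argument in the variety of all weighted formulas
(Proposition~\ref{prop:bulk}).
\item These nonsingular solutions cover only most of the sphere. A unique
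continuation argument takes care of the rest (Lemma~\ref{lem:stable}).
\end{enumerate}

The closest earlier work is that of Xu and Xu \cite{XX}, who construct
$t$-designs on $S^2$ with $(4/(\pi\sqrt3)+o(1))t^2$ points. Like them, we
combine rows of nodes, a sampling inequality, and the degree argument of
\cite{BRV}. Proving sampling inequalities through weak limits is Beurling's
method \cite{B}. Sliding rows appear in the physics literature as
stacked-slider phases \cite{ZST}, and cubature formulas with nearly equal
weights are studied in \cite{ZC}.

In \S\ref{sec:background} we review the Hopf construction and the known
bounds, and we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:sphere}. The
perturbation theorem is in \S\ref{sec:existence}. We construct the planar
models in \S\ref{sec:free} and \S\ref{sec:fixed} and assemble them on the
sphere in \S\ref{sec:assembly}.

\section{Designs, cubature formulas, and planar limits}\label{sec:background}

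\subsection{The Hopf construction}

Designs on $S^3$ or $\SO(3)$ can be built by placing regular polygons in the
fibers over points of $S^2$; see \cite{K,CCEK,GP,O,L}. We allow the polygons
to have different sizes.

\begin{proposition}
Theorem~\ref{thm:sphere} implies Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $N\ge(1/2+\varepsilon)t^3$. For large $t$, Theorem~\ref{thm:sphere} with a
smaller $\varepsilon$ gives a formula in which every $n_x$ exceeds $t$. Map
$\SO(3)$ to $S^2$ by $g\mapsto ge_3$, and take $n_x$ equally spaced points in
the circle over $x$. There are $N$ points in all. A polynomial $f$ of degree
at most $t$ restricts on each circle to a trigonometric polynomial of degree
at most $t$, so its sum over the polygon is $n_x\bar f(x)$, where $\bar f(x)$
is its mean over the circle. The function $\bar f$ is a combination of
spherical harmonics of degree at most $t$, and this proves (1).

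Even polynomials of degree at most $2t$ on $S^3$ descend to polynomials of
degree at most $t$ on $\SO(3)=S^3/\{\pm1\}$. Thus the preimage of a $t$-design
is a $(2t+1)$-design with twice as many points, and (2) follows.
\end{proof}

\subsection{Known bounds}

With polygons of equal size, the same construction turns $t$-designs of size
$\kappa t^2$ on $S^2$ into $t$-designs of size $(\kappa/4+o(1))t^3$ on $S^3$.
Xu and Xu \cite{XX} prove that every $\kappa>4/(\pi\sqrt3)$ is attained, and
they state without proof that their method extends to
$\kappa>\sqrt{15}/(2\pi)$. Table~\ref{tab:bounds} compares the resulting
constants.

\begin{table}[ht]
\caption{The coefficient of $t^3$ in the size of $t$-designs on $S^3$.}
\label{tab:bounds}
\begin{tabular}{ll}
\toprule
Coefficient & Origin\\
\midrule
$1/(\pi\sqrt3)=0.1837\ldots$ & Hopf construction applied to \cite{XX}\\
$\sqrt{15}/(8\pi)=0.1541\ldots$ & the same, with the refinement announced in \cite{XX}\\
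$1/8=0.125$ & Theorem~\ref{thm:main}\\
$1/9=0.1111\ldots$ & parameter count \cite{W}\\
$1/24=0.0416\ldots$ & lower bound of \cite{DGS}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Large spheres}

Fix $\theta\in(0,1)$. We work on the two-sphere $S_R$ of radius $R$, with
geodesic distance $d$ and unnormalized area. Let $\cP_R$ be the space of real
polynomials of degree at most $\theta R$ on $S_R$. Write
\[
D_0f=(f,\nabla f)\qquad\text{and}\qquad D_1f=\nabla f.
\]
A \emph{configuration} in $S_R$ or $\R^2$ is a set $X$ of nodes at mutual
distances at least $1$, with weights $w_x\in[1,100]$. A configuration in $S_R$
is \emph{exact} if $\sum_xw_xP(x)=\int P$ for all $P\in\cP_R$.

Multiply the spherical harmonics of degree $\ell$ by $\phi(\ell/R)$, where
$\phi$ is smooth, equals $1$ on $[0,\theta]$, and vanishes on $[1,\infty)$.
The kernel $K_R$ of this operator reproduces $\cP_R$. It satisfies the
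standard estimates \cite[\S2.6]{DX}
\begin{equation}\label{eq:kernel}
|\nabla_x^jK_R(x,y)|\le C_{j,m}(1+d(x,y))^{-m}
\end{equation}
for all $j$ and $m$, uniformly for $R\ge1$. Derivatives along rotations
preserve $\cP_R$. Applying the reproducing formula to $P$ and to these
derivatives shows that
\begin{equation}\label{eq:upper}
\sum_{x\in X}\ \sup_{d(x,y)\le r}\big(|D_kP(y)|+|\nabla^2P(y)|\big)
\le C_r\int|D_kP|
\end{equation}
for every configuration $X$, every $P\in\cP_R$, and $k\in\{0,1\}$.

Let $X_n$ be configurations in $S_{R_n}$, where $R_n\to\infty$. Choose base
points $z_n$ and normal coordinates at them. Along a subsequence, the nodes and
weights converge on bounded sets to a planar configuration, which we call a
\emph{local limit}.

Let $B$ be the closed unit disc, and let $\cB$ consist of the functions of
polynomial growth on $\R^2$ whose Fourier transforms are supported in $B$. (The
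function $e^{ip\cdot z}$ has frequency $p$.) Suppose polynomials $P_n$ of
degree at most $R_n$ satisfy $|P_n(x)|\le C(1+d(x,z_n))^m$ and converge locally
uniformly to $f$. Their restrictions to great circles have frequencies in
$[-1,1]$, and hence so does the restriction of $f$ to every line. It follows
that $f\in\cB$.

\begin{definition}
A planar configuration $X$ is \emph{exact} if $\sum_xw_xf(x)=\int f$ for every
Schwartz function $f\in\cB$. It is \emph{$k$-determining} if $D_kf=0$ whenever
$f\in\cB$ and $D_kf$ is bounded and vanishes on $X$.
\end{definition}

The second condition expresses nonsingularity of the cubature equations. For
$k=0$ the unknowns are the nodes and weights, and for $k=1$ they are the nodes
alone.

\section{From approximate formulas to exact ones}\label{sec:existence}

The following theorem is a version of the degree argument in \cite{BRV}; see
also \cite[\S3.3]{XX}.

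\begin{theorem}\label{thm:correct}
Given $C_0>0$ and $0<\varepsilon<1/2$, there is an $e>0$ with the following
property. Suppose a configuration $X$ in $S_R$ satisfies
\[
\int|D_kP|\le C_0\sum_{x\in X}|D_kP(x)|
\quad\text{and}\quad
\Big|\sum_{x\in X}w_xP(x)-\int P\Big|\le e\int|D_kP|
\]
for all $P\in\cP_R$. Then $X$ can be made exact by changing each node and each
weight by at most $\varepsilon$. If $k=1$, the weights need not be changed.
\end{theorem}

\begin{proof}
Let $V$ be $\cP_R$ if $k=0$, and $\cP_R$ modulo constants if $k=1$; in the
latter case constants are already integrated correctly. Give $V$ the norm
$\int|D_kP|$. For $P$ in the unit ball, set
\[
m_x=\max\big(|D_kP(x)|,\,1/(2C_0|X|)\big).
\]
Let $0<h\le\varepsilon$. Move $x$ to $\exp_x(h\nabla P(x)/(w_xm_x))$, and if
$k=0$, add $hP(x)/m_x$ to its weight. The error of the resulting formula is a
functional $E_P\in V^*$ that depends continuously on $P$.

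When $P$ has norm $1$, Taylor's theorem and \eqref{eq:upper} give
\[
E_P(P)\ge-e+h\sum_{x\in X}\frac{|D_kP(x)|^2}{m_x}-Ch^2
\ge-e+\frac{h}{2C_0}-Ch^2.
\]
This is positive for a suitable choice of $h$ and $e$. By Brouwer's theorem,
$E_P=0$ for some $P$ in the unit ball.
\end{proof}

Both hypotheses can be checked on local limits.

\begin{lemma}\label{lem:limits}
Let $X_n$ be configurations in $S_{R_n}$, where $R_n\to\infty$.
\begin{enumerate}
\item If every local limit is exact, then
$|\sum_xw_xP(x)-\int P|\le o(1)\int|P|$, uniformly for $P\in\cP_{R_n}$.
\item If every local limit is $k$-determining, then there is a $C_0$ such that
$\int|D_kP|\le C_0\sum_x|D_kP(x)|$ for all large $n$ and all $P\in\cP_{R_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The error is the integral of $P$ against the function
$y\mapsto\sum_xw_xK_{R_n}(x,y)-1$. Let $z_n$ maximize the absolute value of
this function. By \eqref{eq:kernel}, every subsequence of
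$K_{R_n}(\cdot,z_n)$ has a further subsequence converging to a Schwartz
function in $\cB$ with integral $1$. Dominated convergence and exactness of the
local limits now show that the maximum tends to zero.

(2) Put $W_y(x)=(1+\delta d(x,y))^{-3}$. We claim that for some $\delta>0$,
\[
\max_{S_{R_n}}W_y|D_kP|\le\delta^{-1}\max_{X_n}W_y|D_kP|
\]
for all $n>1/\delta$, all $y$, and all $P$. The claim gives
$|D_kP(y)|\le\delta^{-1}\sum_xW_y(x)|D_kP(x)|$, and we can then integrate over
$y$.

If it is false, take counterexamples with $\delta\to0$. Let the base point $z$
maximize $W_y|D_kP|$, and normalize so that $|D_kP(z)|=1$, with $P(z)=0$ if
$k=1$. Then $|D_kP(x)|\le(1+\delta d(x,z))^3$ everywhere, and at the nodes this
bound holds with an extra factor of $\delta$. By \eqref{eq:kernel}, a
subsequence converges with all derivatives to some $f\in\cB$. We have
$|D_kf|\le1$ and $|D_kf(0)|=1$, while $D_kf$ vanishes on a local limit. This
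is a contradiction.
\end{proof}

Next we show that the determining property survives small perturbations and
arbitrary changes within a strip. Let $X$ be periodic. Say that $Y$ is
\emph{$\varepsilon$-modeled on $X$ at $z$} if $X$ has an isometric copy whose
nodes in the open disc of radius $1/\varepsilon$ about $z$ all lie at distance
at most $\varepsilon$ from $Y$. This condition is preserved under limits of
$(Y,z)$.

\begin{lemma}\label{lem:stable}
Let $k\in\{0,1\}$.
\begin{enumerate}
\item If $X$ is periodic and $k$-determining, then for some $\varepsilon>0$,
every planar configuration that is $\varepsilon$-modeled on $X$ at every point
is $k$-determining.
\item Let $Y$ be a planar configuration. Suppose every limit of translates
$Y-(x_n,y_n)$ with $|y_n|\to\infty$ is $k$-determining. Then so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise take counterexamples $(Y,f)$ with $\varepsilon\to0$. Scale and
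translate so that $\sup|D_kf|=1$ and $|D_kf(0)|\ge1/2$, and subtract $f(0)$ if
$k=1$. By Bernstein's inequality, a subsequence converges to a counterexample
for an isometric copy of $X$.

(2) Suppose $f\in\cB$ and $D_kf$ is bounded and vanishes on $Y$. For
$\delta>0$ and an integer $j\ge2$, let $M=(2-\cos(\delta y/j))^j$. This is a
bounded positive function of $y$ with frequencies in $[-\delta,\delta]$, and
$|M'|\le\delta M$. We claim that for some $\delta$ and all $j$,
\begin{equation}\label{eq:strip}
\sup_{\R^2}M|D_kf|\le2\sup_{|y|\le1/\delta}M|D_kf|.
\end{equation}
If not, then for a sequence $\delta\to0$ there are integers $j$ and points $z$
outside the strip at which $M|D_kf|$ exceeds half its supremum. Translate
$MD_kf$ so that $z$ is the origin, and scale it to have length $1$ there. The
resulting functions are bounded by $2$ and have spectrum in $(1+\delta)B$, so a
subsequence converges locally uniformly. Since $M(z+\cdot)/M(z)\to1$, the limit
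has the form $D_kf_1$ with $f_1\in\cB$. It is bounded and nonzero, and it
vanishes on a limit of translates of $Y$, contrary to our hypothesis.

Now $M\le2$ for $|y|\le1/\delta$, while $M\ge3^j/10$ for
$\big|\delta|y|-\pi j\big|\le\pi$. Thus \eqref{eq:strip} shows that $D_kf$
decays exponentially as $|y|\to\infty$. On each vertical line its Fourier
transform is both real analytic and compactly supported, so $D_kf=0$.
\end{proof}

For periodic configurations, the question reduces to linear algebra.

\begin{lemma}\label{lem:periodic}
Let $X$ be periodic, and let $\Gamma$ be the lattice of frequencies dual to its
periods. Let $T_q$ be the space of trigonometric sums with frequencies in
$(q+\Gamma)\cap B$.
\begin{enumerate}
\item If for every $q$, no nonzero $f\in T_q$ has $D_0f=0$ on $X$, then $X$ is
$0$-determining.
\item Suppose that for every $q\notin\Gamma$, no nonzero $f\in T_q$ has
$\nabla f=0$ on $X$, and that no nonzero vector field in $\C^2+\nabla T_0$
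vanishes on $X$. Then $X$ is $1$-determining.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f\in\cB$ and $D_0f=0$ on $X$. By Poisson summation,
\[
\sum_{\gamma\in\Gamma}\hat f(q+\gamma)\,(1,q+\gamma)\,e^{i\gamma\cdot x}=0
\]
as a distribution in $q$, for each of the finitely many nodes $x$ modulo
periods. Near $q_0$, only those $\gamma$ with $q_0+\gamma\in B$ contribute. The
coefficient matrix is injective at $q_0$, so it has a smooth left inverse
nearby. Hence $\hat f=0$. In case (2), the same argument shows that $\hat f$ is
supported in $\Gamma\cap B$. A bounded gradient with this spectrum lies in
$\C^2+\nabla T_0$.
\end{proof}

\section{Planar configurations with free weights}\label{sec:free}

For the rest of the paper, fix $c$ with $\pi/2<c<1.6$. Our configurations will
have about $c/(4\pi^2)$ nodes per unit area, or $cR^2/\pi$ nodes on $S_R$.

\subsection{Rows and lattices}\label{subsec:rows}

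A \emph{row configuration} consists of equally spaced parallel lines at
distance $a<2\pi$, each carrying an arithmetic progression with the same step
$b<2\pi$. Every weight is $ab$, and the offsets of the progressions are
arbitrary. Poisson summation, first along the rows and then across them, shows
that every row configuration is exact.

For $1<A<c$ and $|\sigma|\le1/2$, set
\[
G=(0,A)\qquad\text{and}\qquad H=(c/A,\sigma A).
\]
Let $\Lambda(A,\sigma)$ be the lattice on which the coordinates
$u=H\cdot z/(2\pi)$ and $v=G\cdot z/(2\pi)$ are integers. With weights
$4\pi^2/c$, it is a row configuration.

By a \emph{class} we mean the intersection of $B$ with a coset of
$\Z G+\Z H$. A class lies on at most two vertical lines and has at most two
points on each, so any three of its points are affinely independent. A class
with four points is a parallelogram with sides $G$ and $H+jG$, and its longer
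diagonal gives
\[
(c/A)^2+A^2(1+|\sigma+j|)^2\le4.
\]
Since $(c/A)^2+9A^2/4\ge3c>4$, this forces $j=0$ and $|\sigma|<1/2$.

Suppose a trigonometric sum $f$ has frequencies in one class. Then $D_0f$
vanishes on the lattice exactly when the coefficients of $f$ form an affine
dependence among these frequencies. For $f\ne0$ the class must have four
points, and $f$ is then a multiple of
\begin{equation}\label{eq:null}
e^{2\pi i(k_1u+k_2v)}\sin(\pi u)\sin(\pi v).
\end{equation}
In particular, $\Lambda(A,\pm1/2)$ is $0$-determining by
Lemma~\ref{lem:periodic}.

Define $g$ and $\beta$ by $c=\sqrt3g^2/2$ and $\beta=c/g$. Then $g^2>1.8$,
$\beta^2>1.35$, and $\Lambda=\Lambda(g,\pm1/2)$ is a hexagonal lattice.

\subsection{Sliding in two directions}

When $A=g$ we have $\beta\le|H|\le g$. Thus $\Lambda(g,\sigma)$ is a row
configuration in two ways: along the lines $v\in\Z$ and along the lines
$u\in\Z$. It need not be $0$-determining, but sliding either family of rows
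makes it so, and we can pass continuously from one kind of sliding to the
other. Let $s_j=\cos(2\pi j/3)$.

\begin{proposition}\label{prop:cross}
For some $\eta_0>0$, there is a continuous family of exact configurations
$X(\sigma,\eta_1,\eta_2)$, defined for $|\sigma|\le1/2$ and
$0\le\eta_1,\eta_2\le\eta_0$, with nodes indexed by $\Z^2$ and period $3$ in
$u$ and $v$, such that the following hold.
\begin{enumerate}
\item If $\eta_1\eta_2=0$, then node $(i,j)$ has weight $4\pi^2/c$ and lies at
\begin{equation}\label{eq:slide}
(u,v)=(i+\eta_1s_j,\ j+\eta_2s_i),
\end{equation}
in the coordinates of $\Lambda(g,\sigma)$.
\item If $(\eta_1,\eta_2)\ne0$ or $|\sigma|=1/2$, then
$X(\sigma,\eta_1,\eta_2)$ is $0$-determining.
\end{enumerate}
\end{proposition}

\begin{proof}
Write frequencies as $p=p_1H+p_2G$, and let $\Gamma$ be given by
$p_1,p_2\in\frac13\Z$. Note that $|p|\ge\beta\max(|p_1|,|p_2|)$, so
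$|p_1|,|p_2|<1$ on $B$. No class contained in $\Gamma$ has four points. Indeed,
up to sign such a class would contain $H/3+p_2G$ and $-2H/3+p_2G$ with
$|p_2|=2/3$, whereas
\[
\tfrac23\big|\tfrac13H+p_2G\big|^2+\tfrac13\big|{-\tfrac23}H+p_2G\big|^2
=\tfrac29|H|^2+\tfrac49g^2>1.
\]

Let $F$ be the finite set of nonzero $(p_1,p_2)\in(\frac13\Z)^2$ that lie in
$B$ for at least one $\sigma$. For a configuration of period $3$, let
$\hat\mu(p)$ be the Fourier coefficients of $\sum_xw_x\delta_x$. Consider the
equations
\[
\hat\mu(0)=1,\qquad \hat\mu(p)+\max(|p|-1,0)\,\zeta_p=0\quad(p\in F),
\]
where the $\zeta_p=\overline{\zeta_{-p}}$ are auxiliary unknowns. Every
solution is exact. At the lattice, an element of the cokernel of the
linearization is a trigonometric sum with frequencies in $\Gamma\cap B$ and
double zeros at all nodes, and we have just seen that it must vanish. Thus the
linearization has a right inverse depending continuously on $\sigma$.

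The configuration \eqref{eq:slide}, with $\zeta=0$, solves the equations when
$\eta_1\eta_2=0$. For example, if $\eta_2=0$ and $p\in F$, then summing over
$i$ gives zero unless $p_1=0$, and in that case summing over $j$ gives zero. In
general the error is therefore $O(\eta_1\eta_2)$. The implicit function theorem
gives a continuous family of solutions differing from \eqref{eq:slide} by
$O(\eta_1\eta_2)$, which proves (1).

Suppose (2) fails for arbitrarily small $\eta=(\eta_1,\eta_2)\ne0$. By
Lemma~\ref{lem:periodic}, there are sums $f\in T_q$ with coefficient vectors of
norm $1$ and double zeros at the nodes. Pass to a subsequence with $\eta\to0$
along which $\sigma$, $q$, and $f$ converge and $\eta/|\eta|\to(e_1,e_2)$. The
limit $f^0$ is a nonzero combination of functions \eqref{eq:null}. Hence
$f^0_{uu}=f^0_{vv}=0$ on $\Z^2$, and the restriction $\varphi$ of $f^0_{uv}$ to
$\Z^2$ is a nonzero combination of characters belonging to four-point classes.
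By Taylor's theorem, at each $(i,j)\in\Z^2$ we have
\begin{equation}\label{eq:taylor}
f=o(|\eta|),\qquad
f_v=-\eta_1s_j\varphi+o(|\eta|),\qquad
f_u=-\eta_2s_i\varphi+o(|\eta|).
\end{equation}

Suppose $e_1\ne0$, and let $Q$ be a coset whose character occurs in $\varphi$.
The two sides of $Q\cap B$ parallel to $G$ extend to chords of $B$, with
lengths $(1+\alpha_1)|G|$ and $(1+\alpha_2)|G|$, say. These chords are a
distance $h=c/|G|$ apart, so their total length is at most $2\sqrt{4-h^2}$.
Consequently
\[
\alpha_1+\alpha_2\le\frac{2h\sqrt{4-h^2}}{c}-2\le\frac4c-2<\frac23.
\]
For $r=1,2$, the $s\in\R/\Z$ for which $Q+sG$ has two points on the $r$th chord
form an arc of length $\alpha_r$ containing $0$. Hence some $s=\pm1/3$ lies in
neither arc, and $-s$ does not lie in both.

The class of $Q+sG$ thus has one point on each of the two sides of the
parallelogram, and these points differ by $H$. They have the same coordinate
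$p_2$. The component of $f_v$ in this class is therefore a bounded multiple of
that of $f$, and by \eqref{eq:taylor} it is $o(|\eta|)$ on $\Z^2$. However, the
class of $Q+2sG=Q-sG$ has at most three points and does not occur in $\varphi$.
So the coefficient of $s_j\varphi$ at $Q+sG$ is half the coefficient of
$\varphi$ at $Q$, which is nonzero. This contradicts \eqref{eq:taylor}. If
$e_2\ne0$, the same argument applies with $G$ and $H$ interchanged.
\end{proof}

\section{Planar configurations with fixed weights}\label{sec:fixed}

Since $2c>\pi$, the nodes of $\Lambda$ have slightly more degrees of freedom
than there are frequencies in $B$. We now show that this count gives the right
prediction for a general exact configuration near $\Lambda$.

\begin{proposition}\label{prop:bulk}
For every $\varepsilon>0$, there are an integer $m$ and a continuous family of
exact configurations $Y_s$, for $0\le s\le1$, with period lattice $m\Lambda$,
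such that $Y_0=\Lambda$, every node and weight stays within $\varepsilon$ of its
initial value, and $Y_1$ is $1$-determining.
\end{proposition}

\subsection{A variety of cubature formulas}

Let $m$ be large, and set $\Gamma=(\Z G+\Z H)/m$, where $G$ and $H$ are the
frequencies of $\Lambda(g,1/2)$. Let $U=m^2/c$. A convex subset of $B$ with area
$\alpha$ contains $\alpha U+O(m)$ points of any translate of $\Gamma$. Identify
$\R^2/m\Lambda$ with the unit torus in $(\C^\times)^2$, so that each
$\gamma\in\Gamma$ gives a monomial $x^\gamma$. The equations
\[
\sum_{j=1}^{m^2}w_jx_j^\gamma=\delta_{\gamma,0}\qquad(\gamma\in\Gamma\cap B)
\]
define a complex variety $\cZ\subset((\C^\times)^2\times\C)^{m^2}$. Here the
weights are normalized to sum to $1$, and they may vanish.

Call a point of $\cZ$ \emph{regular} if the Jacobian of these equations is
surjective there. Such a point lies on only one irreducible component. By
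\S\ref{subsec:rows}, $\Lambda$ gives a regular point, and we let $Z$ be its
component. The nearby points with nodes on the unit torus and real weights form
a connected real manifold of dimension $\dim_\C Z$, which is Zariski dense in
$Z$.

For $l\le m$, let $L_l$ be the set of $l^2$ points of order dividing $l$ in the
torus. It comes from a hexagonal lattice whose frequency lattice $l\Gamma$ has
minimal length $\lambda=gl/m$. For $\lambda>1$, let $Z_l\subset\cZ$ be the
irreducible family consisting of $L_l$, with equal weights, together with
$m^2-l^2$ arbitrary nodes of weight zero.

We need a count. Let $S$ be the intersection of $\Gamma$ with a translate of
$B$, and divide $S$ into classes modulo $l\Gamma$. Since $\lambda>1$, no two
points of a class are congruent modulo $2l\Gamma$. Thus a class has at most four
points, no three of them collinear, and their distances are $\lambda$ or
$\sqrt3\lambda$. A class with four points contains a pair at distance
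$\sqrt3\lambda$, in one of three directions. Hence there are at most
$\Delta(\lambda)U+O(m)$ such classes, where $\Delta(\lambda)$ is three times the
area common to two unit discs with centers $\sqrt3\lambda$ apart. The function
$\Delta$ is nonincreasing, and
\begin{equation}\label{eq:lens}
\Delta(1.16)=0,\qquad\Delta(1.08)<0.2,\qquad
\Delta(1)=\pi-\tfrac32\sqrt3<0.55.
\end{equation}

\begin{lemma}\label{lem:component}
Suppose $l$ is odd and $1<\lambda<1.07$. If $m$ is large, then $Z_l\subset Z$
for a suitable labeling of the nodes.
\end{lemma}

\begin{proof}
Let $\delta_l$ be the dimension of the space of sums with frequencies in
$\Gamma\cap B$ and double zeros on $L_l$. It is the number of four-point classes.
We first prove the following claim for any odd $l$ with $\lambda>1$. If
$l<l'\le m$, $Z_{l'}\subset Z$, and
$\max(\delta_l,\delta_{l'})\le m^2-l'^2$, then $Z_l\subset Z$.

For $0\le r<1$, consider the Blaschke product
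\[
b_r(\zeta)=\zeta^l\Big(\frac{\zeta+r}{1+r\zeta}\Big)^{l'-l}.
\]
Let $\nu_r$ be its Clark measure \cite{C}, which puts mass $1/|b_r'(\zeta)|$ at
each of the $l'$ solutions of $b_r(\zeta)=1$ on the unit circle. The Poisson
integral of $\nu_r$ is the real part of $(1+b_r)/(1-b_r)=1+O(\zeta^l)$. Thus
$\nu_r$ is a probability measure whose $j$th Fourier coefficient vanishes for
$0<|j|<l$. Its nodes and weights are analytic in $r$, and $\nu_0$ is uniform on
the $l'$th roots of unity. As $r\to1$, exactly $l$ nodes tend to the $l$th roots
of unity, with weights tending to $1/l$. The others tend to $-1$, with weights
tending to zero.

The product $\nu_r\times\nu_r$ satisfies the equations of $\cZ$. To see why,
note that if $(j_1,j_2)\ne0$ and each $|j_i|$ is zero or at least $l$, then
\[
|j_1H+j_2G|^2/m^2\ge(g/m)^2(j_1^2+j_2^2-|j_1j_2|)\ge\lambda^2>1.
\]
Add $m^2-l'^2$ fixed nodes of weight zero in general position. We obtain an
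analytic path in $\cZ$ that starts in $Z_{l'}$ and has a limit in $Z_l$. Both
endpoints are regular: a sum in the cokernel has double zeros on the grid and
vanishes at the added nodes, and there are enough of these to force it to be
zero. The path therefore starts out in $Z$, remains in $Z$ by analyticity, and
ends in $Z$. Since the endpoint is regular and $Z_l$ is irreducible, the claim
follows.

We apply the claim three times, beginning with $l'=m$, and passing through odd
values of $l$ with $\lambda=1.16+O(1/m)$ and $\lambda=1.08+O(1/m)$. The first
step needs no additional nodes. Because $l^2=\sqrt3\lambda^2U/2$, there are more
than $0.40U$ nodes of weight zero available for the second step and more than
$0.56U$ for the third. By \eqref{eq:lens}, these suffice.
\end{proof}

\subsection{General nodes}

We must check the conditions of Lemma~\ref{lem:periodic}(2) for all $q$ at once.
To make this a Zariski open condition on the nodes, we let $q$ range over a
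projective surface.

Let $S=\Gamma\cap(B-q)$, viewed as a subset of $\C^2\subset\C\mathbb P^2$, and
let $\Pi_S$ be the blowup of $\C\mathbb P^2$ at $S$. For $p\in\Pi_S$, let
$\bar p\subset\C^3$ be the corresponding point of $\C\mathbb P^2$. Each
$\gamma\in S$ determines a line through $\bar p$ and $\gamma$; if
$\bar p=\gamma$, we take the line with direction $p$. We regard this line as a
one-dimensional subspace $\ell_\gamma(p)$ of the plane $\C^3/\bar p$. Set
\[
E_p=\Big\{\sum_{\gamma\in S}a_\gamma x^\gamma:a_\gamma\in\ell_\gamma(p)\Big\}.
\]
Call a list of nodes \emph{$S$-good} if no nonzero element of any $E_p$ vanishes
at all of them. The spaces $E_p$ form a vector bundle on a projective variety,
so this condition is Zariski open.

If $p=-q\notin\Gamma$, then $\ell_\gamma(p)$ is spanned by $q+\gamma$, and
$E_p=e^{-iq\cdot z}\nabla T_q$. If $q=0$, then the spaces $E_p$ with $p$ over
the origin cover $\C^2+\nabla T_0$. Thus a configuration that is $S$-good for
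every $S$ is $1$-determining.

\begin{lemma}\label{lem:good}
If $\lambda>1$ is close enough to $1$ and $m$ is large, then $Z_l$ contains an
$S$-good point for each $S$.
\end{lemma}

\begin{proof}
Here $o(U)$ refers to the limit $\lambda\to1$ and $m\to\infty$. There are $l^2$
classes modulo $l\Gamma$, with $\pi U+O(m)$ points in all. By \eqref{eq:lens},
the number of classes with fewer than three points is at most
\[
3l^2-\pi U+\Delta(\lambda)U+O(m)=o(U).
\]
An element of $E_p$ vanishes on $L_l$ exactly when $\sum a_\gamma=0$ over each
class. A class with three noncollinear points imposes two conditions, because
their lines $\ell_\gamma(p)$ cannot all coincide. Thus the subspace of $E_p$
vanishing on $L_l$ has dimension at most $\pi U-2l^2+o(U)$, for every $p$.

Now impose vanishing at the other $m^2-l^2$ nodes, one at a time. Let
$E\subset E_p$ be the current subspace. If $E\ne0$, a general node lowers its
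dimension by at least $1$. It lowers the dimension by $2$ unless
$f\wedge f'=0$ identically for all $f,f'\in E$. In that case, comparing
lexicographically leading terms shows that $\ell_\gamma(p)$ is the same for
every leading exponent $\gamma$ of an element of $E$. There are $\dim E$ such
exponents and they are collinear, so $\dim E=O(m)$.

Call a node exceptional for $p$ if it lowers the dimension by less than a general
node would. Given the earlier nodes, this confines it to a proper subvariety.
For fixed $p$, the lists with three or more exceptional nodes thus form a
constructible set of codimension at least $3$. Since $\dim\Pi_S=2$, a general
list has at most two exceptional nodes for every $p$. Such a list is $S$-good
provided that
\[
m^2-l^2\ge\tfrac12(\pi U-2l^2)+o(U)+O(m),
\]
and this holds because $m^2=cU$ and $c>\pi/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
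Choose $m$ and $l$ so that both lemmas apply. It suffices to consider $q$ in a
fundamental domain for $\Gamma$, and then only finitely many sets $S$ occur. For
each of them the $S$-good points form a nonempty Zariski open subset of $Z$.
Their intersection meets every real neighborhood of $\Lambda$ in $Z$. Take $Y_1$
in this intersection, join it to $\Lambda$ within the neighborhood, and multiply
the weights by the area of the torus.
\end{proof}

\section{Cubature formulas on the sphere}\label{sec:assembly}

Fix a small $\varepsilon>0$. Choose $\eta\in(0,\eta_0]$ so that the nodes and
weights of $X(\sigma,\eta_1,\eta_2)$ are within $\varepsilon$ of those of
$\Lambda(g,\sigma)$ for $\eta_1,\eta_2\le\eta$. Choose $m$ and $Y_s$ by
Proposition~\ref{prop:bulk}. By Lemma~\ref{lem:stable}(1), we may assume that
every $Y_s$ is $0$-determining. Let $a=2\pi/g$ and $b=2\pi/\beta$ be the row
spacing and step of $\Lambda$.

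Let $L$ be large, and let $R\ge L^4$ satisfy $\pi R/2\in a(\Z+\frac12)$. We
construct a configuration $X_{L,R}$ on the northern hemisphere and reflect it in
the equator. Let $\rho$ be the distance from the north pole. For $\rho\le2L^3$ we
use normal coordinates $(x,y)$ at the pole, whose distortion tends to zero as
$L\to\infty$.

\subsection{The polar caps}

Start with $\Lambda$. We modify it in the sector $|y|\le x/\sqrt3$ and treat the
other five sectors by rotation. In this sector, $\Lambda$ consists of the points
where $v=y/a$ and $x/b+|v|/2$ are integers. The level sets of the latter function
fit together into concentric hexagons, and we will round off their corners.

Choose a smooth even convex function $h$ with $h(v)=|v|$ for $|v|\ge1$. Choose
also smooth functions $\tau,\tau_1,\tau_2,\chi$ with values in $[0,1]$ as follows:
\begin{enumerate}
\item $\tau=0$ on $(-\infty,2]$ and $\tau=1$ on $[3,\infty)$,
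\item $\tau_1=1$ on $[2,5]$ and $\tau_1=0$ outside $[1,6]$,
\item $\tau_2=0$ on $(-\infty,4]$ and $\tau_2=1$ on $[5,\infty)$, and
\item $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$.
\end{enumerate}
Define
\begin{gather*}
u=\frac xb+\frac{|v|}2+\tau(x/L^2)\,\frac{Lh(v/L)-|v|}2,\qquad
\sigma=\frac{\partial u}{\partial v},\\
\eta_r=\eta\,\chi(v/L)\,\tau_r(x/L^2)\qquad(r=1,2).
\end{gather*}
Then $|\sigma|\le1/2$ and $\partial u/\partial x=1/b+O(1/L)$. The second
derivatives of $u$ are $O(1/L)$, except along the crease $v=0$, $x<3L^2$.

Take the points with $(u,v)=(i,j)\in\Z^2$. Give each the weight and the
displacement in $(u,v)$ that node $(i,j)$ has in $X(\sigma,\eta_1,\eta_2)$, with
the parameters evaluated at the point. Along the crease $\eta_2=0$, so the
ambiguity in $\sigma$ does not matter. The result agrees with $\Lambda$ when
$x\le L^2$ or $|v|\ge2L$, and so the six sectors fit together.

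Keep the nodes with $i\le i_0=\lceil7L^2/b\rceil$. Near the curve $u=i_0$ we have
$\eta_1=0$, so there the nodes lie on the smooth closed curves $u=i$.

\subsection{The bands}

Outside the cap, $u$ is a smooth function with $u=O(\rho)$. Its radial derivative
is at least $1/b-o(1)$, and $|\nabla u|\le1/a+o(1)$. Replace it by
$(1-\psi)u+\psi\rho/a$, where $\psi$ is a fixed smooth function of
$\log\rho/\log L$ that increases from $0$ to $1$ on $[2.1,2.9]$. Since
$\rho|\nabla\psi|=O(1/\log L)$, both bounds persist, and the second derivatives
remain $O(1/L)$. Thus the level sets are closed curves and
\[
\beta-o(1)\le2\pi|\nabla u|\le g+o(1).
\]
For $\rho\ge L^{2.9}$ we have $u=\rho/a$, and we use this formula all the way to
the equator. The equator lies midway between two integer levels.

Group the curves $u=i$ with $i>i_0$ into bands of consecutive curves. A band whose
first curve has $i<L^3/a$ is \emph{inner}, and it has between $\sqrt L$ and
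$3\sqrt L$ curves. Any other band is \emph{outer}, and it has between $\sqrt i$ and
$3\sqrt i$ curves.

On the first curve of each band, choose a new multivalued coordinate $v$ whose
derivative with respect to arc length is a constant multiple of
$c/(4\pi^2|\nabla u|)$. Choose the constant to be $1+o(1)$ and to make the total
increment of $v$ a multiple of $m$. Extend $v$ across the band so that it is
constant on the gradient lines of $u$. The width of a band times the size of the
second derivatives of $u$ tends to zero, so
\[
4\pi^2|\nabla u|\,|\nabla v|=c+o(1)
\]
throughout the band. Put nodes of weight $4\pi^2/c$ where $u=i$ and
$v\in\Z+i/2$.

In an outer band, these nodes locally approximate $\Lambda$, and their lattice
coordinates are well defined modulo $m$. Displace and reweight each of them as in
$Y_s$, where $s=\min(1,d_0/L)$ and $d_0$ is its distance from the nearer extreme
curve of the band. This completes the definition of $X_{L,R}$. For large $L$, its
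nodes are at least $2$ apart, every point of $S_R$ is within $10$ of a node, and
every weight is within $\varepsilon$ of $4\pi^2/c$.

\begin{proposition}\label{prop:models}
Every local limit of a sequence $X_{L,R}$ with $L\to\infty$ is exact and
$0$-determining.
\end{proposition}

\begin{proof}
Suppose first that the base points move infinitely far from the creases, the
boundaries of the caps, and the edges of the bands. The coordinates $(u,v)$ then
become affine, and all other parameters become constant. Up to isometry, the limit
is $X(\sigma,\eta_1,\eta_2)$, or $\Lambda(A,1/2)$ with $\beta\le A\le g$, or $Y_s$.
In a cap, $|\sigma|=1/2$ unless $|v|\le L$ and $x\ge2L^2$, and in that region
$\max(\eta_1,\eta_2)=\eta$. Thus all these limits are exact and $0$-determining.

In the remaining cases, the limit consists of two half-planes from this list. At a
crease $\eta_2=0$, at the boundary of a cap $\eta_1=0$, and at the edge of an outer
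band $s=0$. Each half is therefore part of a row configuration, with rows parallel
to the dividing line. The row spacings agree, and so do the steps, since the
densities agree. Hence the whole limit is a row configuration and is exact. It is
$0$-determining by Lemma~\ref{lem:stable}(2).
\end{proof}

\subsection{Correction and rounding}

\begin{proposition}\label{prop:robust}
There is a constant $C_1$ such that for all large $R$ with
$\pi R/2\in a(\Z+\frac12)$, there is an exact configuration $X'_R$ in $S_R$ with
the following properties. Its weights are within $2\varepsilon$ of $4\pi^2/c$,
every point of $S_R$ is within $11$ of a node, and
\begin{equation}\label{eq:gradient}
\int|\nabla P|\le C_1\sum_{x\in X'_R}|\nabla P(x)|\qquad(P\in\cP_R).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon_1\le\varepsilon$ be given by Lemma~\ref{lem:stable}(1) for $Y_1$
and $k=1$. If $L$ is large enough, then every $X_{L,R}$ can be made exact by
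changing its nodes and weights by at most $\varepsilon_1/3$. Indeed, a sequence of
counterexamples with $L\to\infty$ would contradict Proposition~\ref{prop:models},
Lemma~\ref{lem:limits}, and Theorem~\ref{thm:correct} with $k=0$. Let $X'_R$ be the
result. By taking $L$ larger, we can also arrange that $X'_R$ is
$\varepsilon_1$-modeled on $Y_1$, in normal coordinates, at every point of an outer
band more than $2L$ from its edges.

Now fix $L$, let $R\to\infty$, and consider a local limit of $X'_R$. If the base
points move infinitely far from the poles, then the nearby bands become infinitely
wide and their edges become straight. The limit is $\varepsilon_1$-modeled on $Y_1$
everywhere outside at most one strip. It is $1$-determining by the two parts of
Lemma~\ref{lem:stable}.

If instead the base points stay within a bounded distance of a pole, the limit
consists of a cap surrounded by bands whose widths tend to infinity. Every limit of
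its translates to infinity is again modeled on $Y_1$ outside at most one strip.
Another application of Lemma~\ref{lem:stable}(2) shows that it is $1$-determining.
Lemma~\ref{lem:limits}(2) now gives \eqref{eq:gradient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Given a large $t$, choose an admissible $R$ with $t/\theta\le R\le t/\theta+O(1)$.
Let $N\ge Kt^2$ and $\omega=4\pi R^2/N$, so that $\omega=O(1/K)$. We will round the
weights of $X'_R$ to multiples of $\omega$.

Joining nodes at distance at most $25$ gives a connected graph of bounded degree.
Choose a rooted spanning tree, and write $x^*$ for the parent of $x$. Let $W_x$ be
the total weight of $x$ and its descendants, and let $W'_x$ be a nearest multiple
of $\omega$. At the root, $W'_x=W_x=N\omega$. Set
\[
w'_x=W'_x-\sum_{y^*=x}W'_y.
\]
These are multiples of $\omega$ with sum $N\omega$, and $w'_x-w_x=O(\omega)$.
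Summation by parts and \eqref{eq:upper} give
\[
\Big|\sum_xw'_xP(x)-\int P\Big|
=\Big|\sum_{x\ne\text{root}}(W'_x-W_x)\big(P(x)-P(x^*)\big)\Big|
\le C\omega\int|\nabla P|
\]
for $P\in\cP_R$. If $K$ is large, this estimate and \eqref{eq:gradient} allow us to
apply Theorem~\ref{thm:correct} with $k=1$. We obtain an exact formula with distinct
nodes and weights $w'_x$.

The integers $n_x=w'_x/\omega$ sum to $N$ and satisfy
\[
n_x=\big(1+O(\varepsilon)+O(1/K)\big)\,\frac{\pi\theta^2}{2c}\cdot\frac{2N}{t^2}.
\]
We were free to take $c$ close to $\pi/2$, $\theta$ close to $1$, and $\varepsilon$
small, and so the theorem follows.
\end{proof}

\begin{remark}
The same argument does not produce equal weights. The second correction can absorb
only changes in the weights that are small in terms of $C_1$. That constant is
determined after the first correction, and we have no bound on it in terms of how
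far the weights are from being equal. Passing to $S^3$ avoids this problem, because
the polygons have about $t$ vertices and so the required changes are only $O(1/t)$.
\end{remark}

\end{document}
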